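\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ann}{\mathrm{Ann}}

\title{A short proof of the incipient infinite cluster limit\\ in critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider first-passage percolation (FPP) on $\mathbb{Z}^2$ with i.i.d.~nonnegative edge-weights that vanish with probability $1/2$, and suppose that the passage time from the origin to infinity is infinite. Damron, Hanson, Harper and Lam proved that if the passage time to distance $n$ is conditioned to be at most a constant $L$, then as $n\to\infty$ the law of the weights converges to an incipient infinite cluster (IIC) measure that does not depend on $L$. We give a short proof of their theorem, in full generality, from the Harris inequality and the Russo--Seymour--Welsh estimates at criticality. The main observation is that conditioning on a barrier of positive edges increases a passage time, in distribution, by at most one positive weight. No near-critical percolation is needed, nor any decomposition into a long sum of independent variables.
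\end{abstract}

\section{Introduction}

\subsection{Background}

First-passage percolation (FPP) is the random pseudometric obtained by giving i.i.d.~nonnegative lengths to the edges of a lattice; see \cite{ADH17} for a survey. The model is called critical when the edges of length zero form a critical Bernoulli percolation. In two dimensions, Damron, Lam and Wang \cite{DLW17} determined exactly which critical weight distributions make the passage time from the origin to infinity infinite.

Even for those distributions, the passage time to infinity can be finite at exceptional times of the dynamical model \cite{DHHL21}. This led Damron, Hanson, Harper and Lam \cite{DHHL23} to condition the passage time to distance $n$ to be at most $L$. They showed that for every $L$, the limit as $n\to\infty$ is Kesten's incipient infinite cluster (IIC) measure \cite{K86}, with independent positive weights placed on the closed edges.

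The proof in \cite{DHHL23}, which is the only one we know of, conditions on a whole sequence of innermost and outermost zero-weight circuits. This turns the passage time into a sum of independent variables, to which a resampling lemma for conditioned sums is applied. The lemma requires that each of many annuli have, with probability bounded below, a crossing time that is small but not too small. That estimate comes from near-critical percolation: it involves the correlation length, a four-arm gluing construction, the stability of arm probabilities, and a scaling relation of Kesten \cite{K87}.

Here we replace these ingredients with one elementary inequality, Lem.~\ref{lem: one_edge}. It implies that if the budget $L$ has room for one more positive weight, then in any given annulus the crossing time is positive with a fair chance. The budget cannot pay for this in all annuli, so such room is rarely available. In particular, there is no room for a positive weight near the origin.

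Several ideas are borrowed. From \cite{DHHL23} we take the reduction to a statement about the passage time near the origin, and the device of bounding a sum of conditional expected costs by $L$, which appears in the proof of their Lem.~3.1. The proof of Lem.~\ref{lem: one_edge} conditions on the set of vertices not connected to the boundary, as Duminil-Copin and Tassion \cite{DT16} do in their proof of sharpness. For weights in $\{0,1\}$, our main estimate \eqref{eq: rate} is close to known bounds on arms with defects \cite[Sec.~4]{N08}.

\subsection{Formal definitions and main result}

Let $(t_e)$ be i.i.d.~nonnegative weights on the nearest-neighbor edges of $\mathbb{Z}^2$, with common distribution function $F$. For a path $\gamma$, let $T(\gamma)$ be the sum of the weights along $\gamma$. For vertex sets $A$ and $A'$, let $T(A,A')$ be the infimum of $T(\gamma)$ over paths from $A$ to $A'$. We write
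\[
B(n)=\{v\in\mathbb{Z}^2:\|v\|_\infty\le n\},\qquad \partial B(n)=\{v\in\mathbb{Z}^2:\|v\|_\infty= n\},\qquad T_n=T(0,\partial B(n)).
\]
An edge is said to be in a vertex set if both of its endpoints are. We always assume that
\begin{equation}\label{eq: critical}
F(0)=\frac12,
\end{equation}
and we define the nonincreasing sequence
\[
a_k=\inf\left\{x:F(x)\ge \tfrac12+2^{-k}\right\},\qquad k\ge2.
\]
By \cite[Cor.~1.3]{DLW17}, $T_n\to\infty$ a.s.~exactly when $\sum_k a_k=\infty$. This explains the hypothesis of the theorem, but we will not use it.

By a \emph{circuit} we mean a vertex self-avoiding closed path with the origin strictly inside it; $\partial B(n)$ is an example. A \emph{cylinder event} is a measurable event determined by finitely many weights. The limiting measure is given by the following known fact.

\begin{Lemma}[Kesten, J\'arai]\label{lem: iic}
Assume \eqref{eq: critical}. For each cylinder event $E$ there is a number $\widetilde\nu(E)$ such that
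\[
\lim_{M\to\infty}\ \sup_{\cC}\ \big|\PP(E\mid T(0,\cC)=0)-\widetilde\nu(E)\big|=0,
\]
where the supremum is over circuits $\cC$ surrounding $B(M)$. In particular, $\widetilde\nu(E)=\lim_n\PP(E\mid T_n=0)$.
\end{Lemma}

If $E$ depends only on which weights vanish, this is Kesten's theorem \cite[Thm.~3]{K86}, in the form for circuits used by J\'arai \cite{J03} and quoted in \cite[Sec.~2.1]{DHHL23}. The general case follows by summing over the finitely many patterns of zeros on the edges that determine $E$: given the set of zero edges, the other weights are i.i.d.~with law $\PP(t_e\in\cdot\mid t_e>0)$. This also identifies $\widetilde\nu$ as the IIC measure with independent positive weights on its closed edges. For completeness, a direct proof of Lem.~\ref{lem: iic} is recalled in the appendix.

We will prove the following statement, which is \cite[Thm.~1.2]{DHHL23}.

\begin{Th}\label{thm: main}
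Assume \eqref{eq: critical} and $\sum_{k\ge2}a_k=\infty$. Then for all $L\ge0$ and all cylinder events $E$,
\[
\lim_{n\to\infty}\PP(E\mid T_n\le L)=\widetilde\nu(E).
\]
\end{Th}

There are three steps. In Sec.~\ref{sec: step1}, we show that it is enough to prove $r_n\to0$, where $r_n$ is the conditional probability that the budget $L$ has room for one more positive weight. In Sec.~\ref{sec: step2}, we use Lem.~\ref{lem: one_edge} to show that each annulus has positive crossing time with conditional probability at least a constant times $r_n$. In Sec.~\ref{sec: step3}, we add up the crossing times. Lem.~\ref{lem: one_edge} is proved in Sec.~\ref{sec: lemma}.

\begin{Rem}
No constant in the proof depends on $L$. By \eqref{eq: rate}, the conclusion therefore remains true if $L=L_n$ grows with $L_n=o\big(\sum_{2\le k\le\log n}a_k\big)$.
\end{Rem}

\section{Proof of Thm.~\ref{thm: main}}

Fix $L\ge0$ and write $\PP_n=\PP(\,\cdot\mid T_n\le L)$. Let $s$ be a random variable, independent of the weights, with law $\PP(t_e\in\cdot\mid t_e>0)$, and set
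\[
r_n=\frac{\PP(T_n+s\le L)}{\PP(T_n\le L)}.
\]
Let $\mathsf{F}(M,K)$ be the event that $\Ann(M,K)=B(K)\setminus B(M)$ contains a zero-weight circuit. An edge is \emph{inner} for a circuit $\cC$ if at least one of its endpoints is strictly inside $\cC$. We use three standard facts.

\begin{enumerate}
\item[(a)] \emph{The Harris inequality} \cite{H60}. Decreasing events of independent variables are positively correlated.

\item[(b)] \emph{The Russo--Seymour--Welsh estimates} \cite[Sec.~11.7]{G99}, on the lattice and its dual. There is $c>0$ such that for all $\ell\ge1$,
\[
\PP(\mathsf{F}(\ell,2\ell))\ge c\qquad\text{and}\qquad \PP\big(T(B(\ell),\partial B(2\ell))>0\big)\ge c.
\]
Since disjoint annuli are independent, $\PP(\mathsf{F}(M,K))\to1$ as $K\to\infty$ with $M$ fixed.

\item[(c)] \emph{Outermost circuits} \cite[p.~317]{G99}. On $\mathsf{F}(M,K)$, one of the zero-weight circuits in $\Ann(M,K)$, call it $\Gamma$, has an interior containing the interiors of all the others. The event $\{\Gamma=\cC\}$ does not depend on the inner edges of $\cC$. On this event, for $n\ge K$,
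\begin{equation}\label{eq: split}
T_n=T(0,\cC)+T(\cC,\partial B(n)).
\end{equation}
The first term on the right depends only on the inner edges of $\cC$, and the second only on the other edges. (Cut a path at its first and last visits to $\cC$.)
\end{enumerate}

\subsection{Step 1: problem reduction}\label{sec: step1}

In this step we deduce the theorem from the statement
\begin{equation}\label{eq: goal}
\lim_{n\to\infty}r_n=0.
\end{equation}

First we bound $\PP_n(T_K>0)$ for $n\ge K\ge1$. Let $m$ be the number of edges in $B(K)$. The variable $V=T(B(K),\partial B(n))$ does not depend on these edges. It satisfies $T_K+V\le T_n$, and $V=T_n$ if all $m$ edges have weight zero. If $T_K>0$, then some edge $e$ in $B(K)$ has $0<t_e\le T_K$. Therefore
\[
\PP(T_K>0,\ T_n\le L)\le\sum_{e\text{ in }B(K)}\PP(t_e>0,\ V+t_e\le L)\le m\,\PP(V+s\le L)\le m2^m\,\PP(T_n+s\le L).
\]
That is,
\begin{equation}\label{eq: near_origin}
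\PP_n(T_K>0)\le m2^m r_n.
\end{equation}

Now let $E$ be a cylinder event and let $\epsilon>0$. Choose $M$ so that $E$ depends only on edges in $B(M)$ and the supremum in Lem.~\ref{lem: iic} is at most $\epsilon$. Then choose $K$ with $\PP(\mathsf{F}(M,K))\ge1-\epsilon$. Let $\Gamma$ be the outermost zero-weight circuit in $\Ann(M,K)$, and let $G$ be the union of the disjoint events
\[
G_\cC=\{\Gamma=\cC,\ T(0,\cC)=0\}.
\]
By \eqref{eq: split}, for $n\ge K$,
\[
G_\cC\cap\{T_n\le L\}=\{T(0,\cC)=0\}\cap\{\Gamma=\cC,\ T(\cC,\partial B(n))\le L\}.
\]
The last event is independent of the inner edges of $\cC$, and those edges determine both $E$ and $T(0,\cC)$. So whenever $\PP_n(G_\cC)>0$, we have $\PP_n(E\mid G_\cC)=\PP(E\mid T(0,\cC)=0)$, which is within $\epsilon$ of $\widetilde\nu(E)$. Moreover, $G$ contains $\mathsf{F}(M,K)\cap\{T_K=0\}$, and $\PP_n(\mathsf{F}(M,K))\ge1-\epsilon$ by (a). With \eqref{eq: near_origin}, this gives
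\[
|\PP_n(E)-\widetilde\nu(E)|\le\epsilon+\PP_n(G^c)\le2\epsilon+m2^mr_n.
\]
Letting $n\to\infty$ and then $\epsilon\to0$, we see that \eqref{eq: goal} implies Thm.~\ref{thm: main}.

\subsection{Step 2: a lower bound in each annulus}\label{sec: step2}

For $k\ge1$, define the crossing time $X_k=T(B(4^k),\partial B(4^{k+1}))$. We show that
\begin{equation}\label{eq: each_scale}
\PP_n(X_k>0)\ge c^2r_n\qquad\text{whenever }4^{k+1}\le n.
\end{equation}
The tool is the next lemma, which says that a barrier costs at most one positive weight.

\begin{Lemma}\label{lem: one_edge}
Let $\cC$ be a deterministic circuit surrounding $B(\ell)$, and let $D=\{T(B(\ell),\cC)>0\}$. For every real $x$,
\[
\PP(D,\ T(0,\cC)\le x)\ge\PP(D)\,\PP(T(0,\cC)+s\le x).
\]
\end{Lemma}

To derive \eqref{eq: each_scale}, put $\ell=4^k$ and now let $\Gamma$ be the outermost zero-weight circuit in $\Ann(2\ell,4\ell)$. Any circuit $\cC$ in this annulus satisfies
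\[
T(B(\ell),\partial B(2\ell))\le T(B(\ell),\cC)\le X_k,
\]
so $\PP(D)\ge c$ by (b), and $D$ implies $X_k>0$. Both $D$ and $T(0,\cC)$ are determined by the inner edges of $\cC$. We condition on all other edges and apply the lemma with $x=L-T(\cC,\partial B(n))$. By (c), the result is
\[
\PP(\Gamma=\cC,\ X_k>0,\ T_n\le L)\ge c\,\PP(\Gamma=\cC,\ T_n+s\le L).
\]
Summing over $\cC$, and then using (a) and (b), we obtain
\[
\PP(X_k>0,\ T_n\le L)\ge c\,\PP\big(\mathsf{F}(2\ell,4\ell),\ T_n+s\le L\big)\ge c^2\,\PP(T_n+s\le L).
\]
Division by $\PP(T_n\le L)$ gives \eqref{eq: each_scale}.

\subsection{Step 3: summation over annuli}\label{sec: step3}

A union bound shows that a positive crossing time is seldom very small. By the definition of $a_j$, we have $\PP(0<t_e<a_j)\le2^{-j}$. Lowering $t_e$ to zero cannot increase $T_n$, so
\[
\PP(0<t_e<a_j,\ T_n\le L)\le2^{-j}\,\PP(T_n\le L\mid t_e=0)\le2^{1-j}\,\PP(T_n\le L).
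\]
If $0<X_k<a_{5k}$, then some edge $e$ in $B(4^{k+1})$ has $0<t_e<a_{5k}$. That box has at most $144\cdot16^k$ edges, and hence
\begin{equation}\label{eq: not_small}
\PP_n(0<X_k<a_{5k})\le144\cdot16^k\cdot2^{1-5k}=288\cdot2^{-k}.
\end{equation}

Let $n\ge16$ and $J=\lfloor\log_4n\rfloor-1$. Cutting a path from $0$ to $\partial B(n)$ at its first visits to the sets $\partial B(4^k)$ shows that $X_1+\dots+X_J\le T_n$. We take expectations under $\PP_n$ and use \eqref{eq: each_scale} and \eqref{eq: not_small}:
\[
L\ge\sum_{k=1}^Ja_{5k}\,\PP_n(X_k\ge a_{5k})\ge\sum_{k=1}^Ja_{5k}\left(c^2r_n-288\cdot2^{-k}\right)\ge c^2r_n\sum_{k=1}^Ja_{5k}-288\,a_5.
\]
Thus
\begin{equation}\label{eq: rate}
r_n\le\frac{L+288\,a_5}{c^2\sum_{k=1}^Ja_{5k}}.
\end{equation}
Since $(a_k)$ is nonincreasing, $5\sum_{k\ge1}a_{5k}\ge\sum_{k\ge5}a_k=\infty$. So \eqref{eq: goal} holds, and only Lem.~\ref{lem: one_edge} remains to be proved.

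\section{Lemma on the cost of a barrier}\label{sec: lemma}

We reveal the zero-weight cluster of $\cC$. The weights in the remaining region are unbiased, and a path that reaches the boundary of this region needs just one more edge to join the cluster.

\begin{proof}[Proof of Lem.~\ref{lem: one_edge}]
Let $\Lambda$ be the set of vertices strictly inside $\cC$, and let
\[
\cS=\{v\in\Lambda:T(v,\cC)>0\},
\]
so that $D=\{\cS\supset B(\ell)\}$. Fix a set $S\supset B(\ell)$ with $\PP(\cS=S)>0$, and let $\Delta S$ be the set of edges with exactly one endpoint in $S$. The event $\{\cS=S\}$ occurs exactly when
\begin{enumerate}
\item every edge of $\Delta S$ has positive weight, and
\item every vertex of $\Lambda\setminus S$ is joined to $\cC$ by a zero-weight path with no vertex in $S$.
\end{enumerate}
The second condition involves only edges with no endpoint in $S$. So given $\{\cS=S\}$, the weights in $S$ keep their original law, each weight on $\Delta S$ has the law of $s$, and all of these weights are independent.

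Consider the pairs $(\gamma,e)$ in which $\gamma$ is a self-avoiding path in $S$ that starts at $0$, and $e\in\Delta S$ is incident to the last vertex of $\gamma$. Choose a pair minimizing $T(\gamma)$, breaking ties by a fixed ordering. Let $Y$ be the minimum value and $f$ the chosen edge. Both are defined for every configuration and are functions of the weights in $S$ alone. Hence the conditional law of $(Y,t_f)$ given $\{\cS=S\}$ is the unconditional law of $(Y,s)$.

In every configuration $Y\le T(0,\cC)$, because a path from $0$ to $\cC$ must leave $S$. On $\{\cS=S\}$ we also have $T(0,\cC)\le Y+t_f$, because the endpoint of $f$ outside $S$ lies on $\cC$ or in $\Lambda\setminus S$, and so has passage time zero to $\cC$. Consequently
\[
\PP(T(0,\cC)\le x\mid\cS=S)\ge\PP(Y+t_f\le x\mid\cS=S)=\PP(Y+s\le x)\ge\PP(T(0,\cC)+s\le x).
\]
Multiplying by $\PP(\cS=S)$ and summing over $S\supset B(\ell)$ proves the lemma, and with it Thm.~\ref{thm: main}.
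\end{proof}

\appendix

\section{Existence of the IIC measure}

This appendix is not new, and a reader who accepts the classical Lem.~\ref{lem: iic} can skip it. We prove that lemma from (a)--(c) by the coupling of Hillairet \cite{H25}, with general circuits in place of boxes.

Let $E$ depend only on edges in $B(N)$, let $M>N$, and let $\cC_1,\cC_2$ be circuits surrounding $B(M)$. Put $\QQ_0=\PP$ and $\QQ_i=\PP(\,\cdot\mid T(0,\cC_i)=0)$ for $i=1,2$. By (b) and the Cauchy criterion, it is enough to show that
\begin{equation}\label{eq: coupling}
|\QQ_1(E)-\QQ_2(E)|\le\PP(\mathsf{F}(N,M)^c).
\end{equation}

We examine edges one at a time, marking each as zero or positive in three records $i=0,1,2$. Let $H_i$ be the event that the weights agree with the marks made so far in record $i$. To examine $e$, draw a fresh uniform variable $U$ on $(0,1)$, and mark $e$ zero in record $i$ exactly when $U\le\QQ_i(t_e=0\mid H_i)$. For any event $A$, this makes $\QQ_i(A\mid H_i)$ a martingale, so its final value has mean $\QQ_i(A)$. The threshold equals $1/2$ for $i=0$. It is at least $1/2$ for $i=1,2$, by (a) applied to the product measure $\PP(\,\cdot\mid H_i)$. So an edge marked zero in record $0$ is marked zero in all three.

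At each stage, let $\cC$ be the outermost circuit in $\Ann(N,M)$ among those with no edge marked positive in record $0$, and examine its first unexamined edge in some fixed ordering. We stop with failure if there is no such circuit, and with success if all edges of $\cC$ have been examined. Failure forces $H_0\subset\mathsf{F}(N,M)^c$, so it has probability at most $\PP(\mathsf{F}(N,M)^c)$.

On success, $\cC$ is marked zero in every record. None of its inner edges has been examined, since the successive circuits only move inward. For $i=1,2$, we have $T(0,\cC_i)=T(0,\cC)+T(\cC,\cC_i)$ on $H_i$, as in \eqref{eq: split}, and neither $H_i$ nor $T(\cC,\cC_i)$ depends on the inner edges of $\cC$. Hence
\[
\QQ_1(E\mid H_1)=\PP(E\mid T(0,\cC)=0)=\QQ_2(E\mid H_2).
\]
On failure the two outer terms differ by at most $1$, so taking means gives \eqref{eq: coupling}.

\end{document}
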